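\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\val}{\operatorname{val}}

\title{Piecewise linear representations of continuous full groups\\ and Perron numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
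\maketitle

\begin{abstract}
Matsumoto and Matui represented the continuous full group $\Gamma_A$ of a topological Markov shift by piecewise linear functions whose slopes are powers of the Perron--Frobenius eigenvalue of $A$. We describe all piecewise linear representations of the commutator subgroup of $\Gamma_A$, and we decide, for arbitrarily prescribed slopes and singularities, whether $\Gamma_A$ can be realized with them. We also determine the slope groups and modules of the realizations with continuous derivatives, in arithmetic terms when the slope group is cyclic or algebraic. As a consequence, we obtain the exact set of topological entropies in every continuous orbit equivalence class of irreducible Markov shifts.
\end{abstract}

Primary 20F38, 37B10; Secondary 20F65, 37A55, 11R06

\section{Introduction}

The Higman--Thompson group $V_N$ has two classical descriptions. It acts on the full $N$-shift by prefix replacements, and it acts on $[0,1)$ by piecewise linear (PL) bijections with slopes in $\langle N\rangle$ and singularities in $\Z[1/N]$.

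The first description leads to the continuous full group $\Gamma_A$ of the one-sided Markov shift $(X_A,\sigma_A)$, where $A$ is an irreducible non-permutation $N\times N$ matrix with entries in $\{0,1\}$. Put
\[
K_A=\Z^N/(\id-A^t)\Z^N,\qquad u_A=[(1,\dots,1)]\in K_A .
\]
By work of Matsumoto and Matui \cite{MM1,Ma1}, the triple $(K_A,u_A,\det(\id-A))$ classifies both the group $\Gamma_A$ and the continuous orbit equivalence class of the shift. The commutator subgroup $\Delta_A$ of $\Gamma_A$ is simple.

The second description leads to the groups of Stein \cite{St}; see also \cite{BS,Ma3,Ta}. A \emph{Stein triple} $(M,\Lambda,\ell)$ consists of a nontrivial subgroup $\Lambda$ of $\R_{>0}$, a $\Z[\Lambda]$-submodule $M$ of $\R$, and a positive number $\ell\in M$. The group $V(M,\Lambda,\ell)$ consists of the right continuous PL bijections of $[0,\ell)$ with slopes in $\Lambda$ and with finitely many singularities, all in $M$. We write
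\[
M_\Lambda=M\Big/\sum_{g\in\Lambda}(1-g)M
\]
and denote by $[m]$ the class of $m\in M$ in $M_\Lambda$.

Measures connect the two families. Let $\varphi$ be a nonatomic Borel measure on $X_A$ with full support and finite mass $\ell$. For the lexicographic order $\prec$, the map $\rho(x)=\varphi(\{y\mid y\prec x\})$ is an order preserving continuous surjection of $X_A$ onto $[0,\ell]$. Each $\tau\in\Gamma_A$ induces a right continuous bijection $f_\tau$ of $[0,\ell)$ with $f_\tau\circ\rho=\rho\circ\tau$ outside a finite set. We call $\varphi$ a \emph{realization} of $\Gamma_A$ if every $f_\tau$ is PL. We call it \emph{regular} if every $\tau$ multiplies $\varphi$ by a locally constant function $D_\tau$, so that the derivative of $f_\tau$ is continuous as a function on $X_A$. In this language, the main results of \cite{MM2} read as follows.

\begin{theorem}[\cite{MM2}]\label{thm:MM}
The group $\Gamma_A$ is isomorphic to the group of $A$-adic tables, and it has a regular realization on $[0,1)$ whose slopes are powers of the Perron--Frobenius eigenvalue of $A$.
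\end{theorem}

This gives one realization for each matrix. In this paper, we ask which other ones exist. Our first theorem places no restriction on the slopes or the singularities. An $A$-adic system (Definition \ref{def:system}) is a family of PL maps satisfying the Cuntz--Krieger relations. It turns every table into a PL bijection.

\begin{theorem}[Theorems \ref{thm:rigid} and \ref{thm:stein}]\label{thm:A}
Let $(M,\Lambda,\ell)$ be any Stein triple. Every homomorphism $\Delta_A\to V(M,\Lambda,\ell)$ without a global fixed point comes from an $A$-adic system, and hence extends to $\Gamma_A$. Moreover, the following are equivalent:
\begin{enumerate}
\item Some homomorphism $\Delta_A\to V(M,\Lambda,\ell)$ has no global fixed point.
\item $\Gamma_A$ has a realization with all $f_\tau$ in $V(M,\Lambda,\ell)$.
\item Some homomorphism $K_A\to M_\Lambda$ sends $u_A$ to $[\ell]$.
\end{enumerate}
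\end{theorem}

The global fixed points of a PL action of $\Delta_A$ form a finite union of intervals, which can be cut out. Thus the first assertion covers all such actions. When the target is a Higman--Thompson group, this assertion and the resulting obstruction are due to Matte Bon \cite{MB}, and the construction of embeddings from homomorphisms of the groups $K_A$ goes back to Matui \cite{Ma2}. For a general target, the extension theorem of \cite{MB} leaves two further possibilities: a point with trivial germ stabilizer, and a map to a higher symmetric power of $X_A$. Our proof is independent of that theorem. It regroups the interval into affine circles, an idea taken from Cornulier \cite{Co}.

Regular realizations are much more constrained. The \emph{type} of a regular realization is the triple $(M,\Lambda,\ell)$, where $\Lambda$ is generated by its slopes and the module $M$ is generated by the measures of the cylinder sets. The realization is \emph{reduced} if $\Lambda$ is already generated by the numbers $D_\tau(x)$ with $\tau(x)=x$. This can always be arranged by a PL change of coordinate. In Section 6 we define \emph{Perron groups} by inequalities at the places of a number field. For $\theta>1$, the group $\langle\theta\rangle$ is a Perron group exactly when $\theta$ is a Perron number, that is, an algebraic integer greater than the modulus of each of its other conjugates.

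\begin{theorem}[Theorem \ref{thm:algebraic}]\label{thm:B}
Suppose that $\Lambda$ is cyclic or consists of algebraic numbers. A Stein triple $(M,\Lambda,\ell)$ is the type of a reduced regular realization of $\Gamma_A$ if and only if the following hold:
\begin{enumerate}
\item $\Lambda$ is a Perron group.
\item $M$ is a finitely generated $\Z[\Lambda]$-submodule of $\ell\,\Q(\Lambda)$.
\item Some surjective homomorphism $K_A\to M_\Lambda$ sends $u_A$ to $[\ell]$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:regular} gives a necessary and sufficient condition for arbitrary $\Lambda$. There, (i) and (ii) are replaced by the existence of a certain cone in $M$, a condition which does not involve $A$. We have no arithmetic form of that condition for noncyclic groups containing transcendental numbers.

For cyclic slope groups the answer reduces to a divisibility test. Write
\begin{equation}\label{eq:factors}
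K_A\cong\bigoplus_{j\ge1}\Z/n_j\Z,\qquad n_j\ge 0,\quad n_{j+1}\mid n_j,\quad n_j=1\text{ for large }j .
\end{equation}

\begin{theorem}[Theorem \ref{thm:entropy}]\label{thm:C}
Let $\lambda>1$, $p\in\N$ and $\theta=\lambda^p$. The following are equivalent:
\begin{enumerate}
\item $\Gamma_A\cong\Gamma_B$ for an irreducible matrix $B$ with entries in $\{0,1\}$, period $p$ and Perron--Frobenius eigenvalue $\lambda$.
\item $\Gamma_A$ has a reduced regular realization with slope group $\langle\theta\rangle$.
\item $\theta$ is a Perron number, and the monic minimal polynomial $c_0+c_1t+\dots+c_dt^d$ of $\theta-1$ satisfies
\begin{equation}\label{eq:div}
c_0\mid c_j\,n_1n_2\cdots n_j,\qquad j=1,\dots,d .
\end{equation}
\end{enumerate}
\end{theorem}

Lind \cite{Li} proved that the entropies of mixing Markov shifts are the logarithms of the Perron numbers. Recently, Matsumoto and Matui \cite{MM3} proved that every continuous orbit equivalence class contains shifts of arbitrarily large and of arbitrarily small entropy. Theorem \ref{thm:C} determines all the entropies in such a class, together with their periods.

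Sections 3 and 4 prove Theorem \ref{thm:A}, Sections 5 and 6 prove Theorem \ref{thm:B}, and Section 7 proves Theorem \ref{thm:C}. The last section returns to the Higman--Thompson groups. We write $\N$ for the positive and $\Zp$ for the nonnegative integers.

\section{Preliminaries}

A \emph{graph} $E$ will be a finite strongly connected directed graph which is not a single cycle. A path $\mu$ runs from $s(\mu)$ to $t(\mu)$, and vertices are paths of length zero. Let $X_E$ be the space of infinite paths and $U_\mu$ the cylinder set of $\mu$. If $t(\mu)=t(\nu)$, we have the prefix replacement $U_\nu\to U_\mu$, $\nu x\mapsto\mu x$. A \emph{partial cylinder map} is a bijection between clopen sets which is a finite disjoint union of prefix replacements $U_{\nu(r)}\to U_{\mu(r)}$. The list of pairs $(\mu(r),\nu(r))$ is a \emph{table} for it. For a nonempty clopen set $U$, let $\Gamma(U)$ be the group of partial cylinder maps $U\to U$, extended by the identity, and let $\Delta(U)$ be its commutator subgroup.

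The abelian group $K_E$ has a generator $[i]$ for each vertex and relations $[i]=\sum_{s(e)=i}[t(e)]$. The rule $[U_\mu]=[t(\mu)]$ extends additively to clopen sets. We write $\det(\id-E)$ for the determinant formed with the adjacency matrix.

For $k\in\N$, let $A^{[k]}$ be the graph whose vertices and edges are the admissible words of lengths $k$ and $k+1$. Its path space is $X_A$, and its partial cylinder maps do not depend on $k$. We identify $A$ with $A^{[1]}$. Then $\Gamma_A=\Gamma(X_A)$ and $u_A=[X_A]$. An $A$-adic table of \cite{MM2} becomes a table in our sense after one expansion.

We will use the following known results.

\begin{proposition}[{\cite[Sections 4--6]{Ma1}}]\label{prop:known}
Let $U,W\subset X_E$ be nonempty clopen sets.
\begin{enumerate}
\item Every element of $K_E$ is the class of a nonempty clopen subset of $U$. A partial cylinder map $U\to W$ exists if and only if $[U]=[W]$.
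\item $\Gamma(U)$ contains a nonabelian free group, and $\Delta(U)$ is simple and finitely generated.
\item $\Gamma(U)/\Delta(U)$ is a finitely generated abelian group whose isomorphism class does not depend on $U$.
\end{enumerate}
\end{proposition}

By (i), a partial cylinder map between proper clopen subsets of $U$ extends to an element of $\Gamma(U)$. In particular, $\Gamma(X_E)$ can move any proper clopen set into $W$.

\begin{theorem}[{\cite[Theorems 3.10 and 6.2]{Ma1}, see also \cite{MM1}}]\label{thm:class}
Let $Y\subset X_E$ be a nonempty clopen set. Suppose that one of the following holds:
\begin{enumerate}
\item $\Gamma_A\cong\Gamma(Y)$.
\item $\det(\id-A)=\det(\id-E)$, and some isomorphism $K_A\to K_E$ sends $u_A$ to $[Y]$.
\end{enumerate}
Then there is a homeomorphism $X_A\to Y$ under which the partial cylinder maps correspond.
\end{theorem}

Let $\varphi$ and $\rho$ be as in the introduction. The points of $X_A$ which are not maximal in any cylinder set form a $\Gamma_A$-invariant set, and $\rho$ maps it bijectively onto $[0,\ell)$. This defines the faithful representation $\tau\mapsto f_\tau$. A cylinder set $U_\mu$ corresponds to a half-open interval $I_\mu$ of length $\varphi(U_\mu)$. If $\tau$ is a prefix replacement on $U_\nu$ which multiplies $\varphi$ by a constant, then $f_\tau$ is affine on $I_\nu$ with that slope. Hence any $\varphi$ with locally constant factors $D_\tau$ is a regular realization, and if its type is $(M,\Lambda,\ell)$, then all $f_\tau$ lie in $V(M,\Lambda,\ell)$. Regularity, reducedness and type do not refer to the order, so they are preserved by the homeomorphisms of Theorem \ref{thm:class}.

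Let $(M,\Lambda,\ell)$ be a Stein triple. Every nonzero submodule of $M$ is dense in $\R$, and so is every coset in $M_\Lambda$. An \emph{$M$-set} is a finite union of intervals $[a,b)$ with $a,b\in M$. A map on an $M$-set is \emph{PL over $(M,\Lambda)$} if it has the form $t\mapsto gt+m$, with $g\in\Lambda$ and $m\in M$, on each interval of a finite partition of this kind. A bijection which is PL over $(M,\Lambda)$ preserves the class in $M_\Lambda$ of the total length.

\section{Rigidity of PL representations}

\begin{definition}\label{def:system}
An \emph{$A$-adic system} over $(M,\Lambda,\ell)$ consists of a partition of $[0,\ell)$ into nonempty $M$-sets $Y_1,\dots,Y_N$ and injections $g_e:Y_{t(e)}\to Y_{s(e)}$, one for each edge $e$ of $A$, which are PL over $(M,\Lambda)$ and whose images partition $[0,\ell)$.
\end{definition}

For a path $\mu=e_1\cdots e_n$, let $g_\mu=g_{e_1}\circ\dots\circ g_{e_n}$ and $Y_\mu=g_\mu(Y_{t(\mu)})$. To a table $(\mu(r),\nu(r))_r$ of $\tau\in\Gamma_A$ we assign the map equal to $g_{\mu(r)}g_{\nu(r)}^{-1}$ on $Y_{\nu(r)}$. Expanding the table does not change this map. We obtain a homomorphism $\Gamma_A\to V(M,\Lambda,\ell)$, which is said to come from the system.

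\begin{lemma}\label{lem:local}
Let $U,W\subset X_A$ be nonempty clopen sets.
\begin{enumerate}
\item $\Gamma_A=\Delta_A\Gamma(U)$ and $\Delta_A\cap\Gamma(U)=\Delta(U)$.
\item If $U,W\ne X_A$, every partial cylinder map $U\to W$ extends to an element of $\Delta_A$.
\item If $U\cap W\neq\emptyset$, then $\Delta(U)$ and $\Delta(W)$ generate $\Delta(U\cup W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nontrivial $\tau\in\Gamma_A$ agrees on some small cylinder set with an involution supported in a proper clopen set. So $\tau$ is a product of two elements supported in proper clopen sets, and each of them is conjugate into $\Gamma(U)$. Thus $\Gamma(U)/\Delta(U)\to\Gamma_A/\Delta_A$ is onto. It is injective by Proposition \ref{prop:known} (iii), since finitely generated abelian groups are Hopfian.

(ii) Extend the map to an element of $\Gamma_A$ and, using (i), correct it by an element of $\Gamma(X_A\setminus U)$.

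(iii) Three disjoint clopen sets, identified with each other by partial cylinder maps, define a $3$-cycle $(Z_1\,Z_2\,Z_3)$. It is a commutator of two transpositions of these sets. By simplicity, the $3$-cycles supported in $U\cup W$ generate $\Delta(U\cup W)$. After subdividing, we need only those for which each $Z_i$ lies in $U$ or in $W$, and the three sets do not cover $U\cap W$. Choose two more disjoint copies $Z_4,Z_5$ in the uncovered part of $U\cap W$. The alternating group of the five sets is generated by the $(Z_i\,Z_4\,Z_5)$, $i=1,2,3$, and each of these lies in $\Delta(U)$ or $\Delta(W)$.
\end{proof}

Let $G\subset V(M,\Lambda,\ell)$ be a finitely generated infinite simple group, and let $\supp(G)$ be the set of points which it moves. At a global fixed point, the right derivative is a homomorphism on $G$, hence trivial. The fixed set is therefore the intersection, over the generators, of the unions of the affine pieces which are the identity. So $\supp(G)$ is an $M$-set. All orbits in it are infinite, because $G$ has no proper subgroup of finite index.

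\begin{lemma}\label{lem:disjoint}
Let $G,H\subset V(M,\Lambda,\ell)$ be finitely generated infinite simple groups which commute with each other. If $H$ contains a subgroup $Z\cong\Z^2$, then $\supp(G)\cap\supp(H)=\emptyset$.
\end{lemma}

\begin{proof}
The intersection is an $M$-set invariant under both groups. Suppose that it is nonempty. Both groups act faithfully on it. Placing its intervals side by side, we may assume that it is all of $[0,\ell)$, which we view as the circle $\R/\ell\Z$.

A \emph{right chart} at $x$ is the germ of a map $t\mapsto x+at$, $a>0$, for small $t\ge0$. A \emph{left chart} is the germ of such a map for small $t<0$. PL bijections act on both kinds of charts, and commute with rescaling of $t$. A \emph{gluing} is a map $J$ from right charts to left charts which commutes with rescaling. Write $J_x$ for its restriction to the charts at $x$, and put $J^f=f^{-1}Jf$. For fixed $f$, the maps $(J^f)_x$ and $J_{f(x)}$ determine each other.

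From now on $J$ is the standard gluing, which keeps $x$ and $a$. For each $f$ we have $(J^f)_x=J_x$ outside a finite set. Fix finite symmetric generating sets of $G$ and $Z$, and let $\Sigma$ be the union of the exceptional sets of the generators. For each generator $s$,
\begin{equation}\label{eq:glue}
(J^{sf})_x=(J^f)_x\qquad\text{whenever }f(x)\notin\Sigma .
\end{equation}
We construct a $G$-equivariant gluing $J'$ with $J'_x=J_x$ for all but finitely many $x$. On the $G$-orbits which miss $\Sigma$, put $J'=J$. Let $O$ be one of the finitely many other $G$-orbits. Note that $H$ permutes the $G$-orbits.

Suppose first that $H$ does not preserve $O$. Then $O$ has infinitely many $H$-translates, so $hO\cap\Sigma=\emptyset$ for some $h\in H$. Put $J'=J^h$ on $O$. For a generator $s$ of $G$, \eqref{eq:glue} gives $(J^h)^s=J^{sh}=J^h$ on $O$, as required.

Suppose next that $H$ preserves $O$. All points of $O$ have the same stabilizer in $H$. It is a proper normal subgroup, so $Z$ acts freely on $O$. Fix $x\in O$. By \eqref{eq:glue}, the function $z\mapsto(J^z)_x$ changes along only finitely many edges of the Cayley graph of $Z$. Since $\Z^2$ has one end, it is constant outside a finite set. Let $J'_x$ be this constant. Then $J'$ is $Z$-equivariant on $O$. For a generator $s$ of $G$ and all but finitely many $z$,
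\[
((J')^s)_x=(J^{zs})_x=(J^{sz})_x=(J^z)_x=J'_x ,
\]
so it is also $G$-equivariant. It equals $J$ on each $Z$-orbit missing $\Sigma$. On each of the finitely many other $Z$-orbits $Zx$, the equality $J'_{z(x)}=J_{z(x)}$ is equivalent to $J'_x=(J^z)_x$, and so holds for all but finitely many $z$. This completes the construction.

On base points, $J'$ induces a map which differs from the identity at finitely many points. The base points of left charts which do not have exactly one preimage form a finite $G$-invariant set. Such a point would be fixed, with trivial left derivative, and $G$ would then fix an interval pointwise. Hence $J'$ is bijective.

Cut the circle at the points where $J'\ne J$ and reglue it by $J'$. We get finitely many circles with an affine structure, whose charts are the pairs $(J'\xi,\xi)$ for right charts $\xi$. By equivariance, $G$ acts by affine automorphisms, and it preserves each circle. The developing map identifies the universal cover of one circle with an open interval in $\R$, and the lifts of the elements of $G$ are affine maps of this interval. So $G$ is a quotient of a solvable group, a contradiction.
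\end{proof}

\begin{theorem}\label{thm:rigid}
Every homomorphism $\Phi:\Delta_A\to V(M,\Lambda,\ell)$ without a global fixed point comes from an $A$-adic system over $(M,\Lambda,\ell)$.
\end{theorem}

\begin{proof}
Since $\Delta_A$ is simple, $\Phi$ is injective. For a nonempty clopen set $U$, put $Y(U)=\supp(\Phi(\Delta(U)))$. This is a nonempty $M$-set. We have $Y(X_A)=[0,\ell)$ and $\Phi(\tau)Y(U)=Y(\tau U)$ for $\tau\in\Delta_A$. By Proposition \ref{prop:known} (ii), applied to two disjoint subsets of $U$, the group $\Delta(U)$ contains $\Z^2$. So Lemma \ref{lem:disjoint} shows that $Y$ takes disjoint sets to disjoint sets.

Let $U,W$ be disjoint, and split them into nonempty clopen sets as $U=U'\sqcup U''$ and $W=W'\sqcup W''$. By Lemma \ref{lem:local} (iii), $\Delta(U\cup W)$ is generated by $\Delta(U)$, $\Delta(W)$ and either one of $\Delta(U'\cup W')$, $\Delta(U''\cup W'')$. Hence
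\[
Y(U\cup W)\setminus(Y(U)\cup Y(W))\subset Y(U'\cup W')\cap Y(U''\cup W'')=\emptyset .
\]
Thus $Y(U\sqcup W)=Y(U)\sqcup Y(W)$.

If $\tau_1,\tau_2\in\Delta_A$ agree on a proper clopen set $U$, then $\tau_1^{-1}\tau_2\in\Delta(X_A\setminus U)$ by Lemma \ref{lem:local} (i). So $\Phi(\tau_1)$ and $\Phi(\tau_2)$ agree on $Y(U)$. By Lemma \ref{lem:local} (ii), each partial cylinder map $U\to W$ between proper clopen sets therefore induces a well-defined PL bijection $Y(U)\to Y(W)$, compatibly with restriction and composition. Put $Y_i=Y(U_i)$, and let $g_e$ be induced by the prefix replacement $U_{t(e)}\to U_e$. These form an $A$-adic system. The prefix replacement $U_\nu\to U_\mu$ induces $g_\mu g_\nu^{-1}$, so $\Phi$ comes from this system.
\end{proof}

\section{Realization of $\Gamma_A$ in Stein's groups}

Without the bound on the slopes, the next lemma is due to Bieri and Strebel \cite{BS}.

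\begin{lemma}\label{lem:BS}
Let $a,b\in M$ satisfy $0<b<a$ and $[a]=[b]$. Then there is an increasing bijection $[0,a)\to[0,b)$ which is PL over $(M,\Lambda)$ and has all slopes at most $1$.
\end{lemma}

\begin{proof}
Write $a-b=\sum_{k=1}^r(1-g_k)m_k$ with $g_k\in\Lambda$, $g_k<1$ and $m_k\in M$. Take $g_0\in\Lambda$ with $g_0<b/a$. For $y_k\in M$, put $m_k'=m_k-(1-g_0)y_k$ and $m_0'=\sum_{k=1}^r(1-g_k)y_k$. Then $a-b=\sum_{k=0}^r(1-g_k)m_k'$. By density, we can make $m_1',\dots,m_r'$ positive and arbitrarily small. Then $m_0'$ is close to $(a-b)/(1-g_0)\in(0,a)$. So we may assume that all $m_k'$ are positive, with sum less than $a$. Use the slopes $g_k$ on consecutive intervals of lengths $m_k'$, and slope $1$ on the rest.
\end{proof}

We need lengths for which the branches contract along every cycle, although $\Lambda$ may have no elements close to $1$.

\begin{lemma}\label{lem:marker}
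Let $0<\gamma<1$. For some $k$, there are numbers $w(e)\in\{1,\gamma\}$ and $b_e>0$, indexed by the edges of $A^{[k]}$, such that every cycle contains an edge with $w(e)=\gamma$, and
\begin{equation}\label{eq:contract}
b_e<w(e)a_{t(e)},\qquad\text{where }a_i=\sum_{s(e)=i}b_e .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be the measure of maximal entropy $\log\beta>0$ on $X_A$. Take a cylinder set $C_0$ of small measure. The points whose first $n$ iterates avoid $C_0$ form a clopen set $C_n$, and $\eta(C_n)\to0$ by ergodicity. Every forward orbit meets $C=C_0\cup C_n$, and we can arrange that $\log\beta+\eta(C)\log\gamma>0$.

Choose $k$ so that $C$ is a union of sets $U_e$ for edges $e$ of $A^{[k]}$. Put $w(e)=\gamma$ for these edges and $w(e)=1$ for the others. By the variational principle for pressure, the matrix with entries $w(e)$ has spectral radius $\kappa\ge\beta\gamma^{\eta(C)}>1$. Take a positive eigenvector $(a_i)$ and put $b_e=\kappa^{-1}w(e)a_{t(e)}$.
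\end{proof}

\begin{theorem}\label{thm:stein}
For every Stein triple, conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
Condition (ii) implies (i), because $\Delta_A$ fixes no point of $X_A$. Assume (i), and take the system of Theorem \ref{thm:rigid}. The classes in $M_\Lambda$ of the lengths of the $Y_i$ satisfy the relations of $K_A$, and their sum is $[\ell]$. This gives (iii).

Now let $\pi:K_A\to M_\Lambda$ be as in (iii). Apply Lemma \ref{lem:marker} to some $\gamma\in\Lambda$, $\gamma<1$, and normalize so that $\sum_eb_e=\ell$. Move all but one of the $b_e$ slightly into the dense cosets $\pi([U_e])\subset M$, and adjust the last one to keep the sum. It also lies in its coset, since $\pi(u_A)=[\ell]$. The inequalities \eqref{eq:contract} persist. Since $[U_e]=[U_{t(e)}]$, we now have $[b_e]=[a_{t(e)}]$.

Divide $[0,\ell)$ into intervals $I_e$ of lengths $b_e$, in lexicographic order. Then $I_i=\bigcup_{s(e)=i}I_e$ is an interval of length $a_i$. Scaling by $w(e)$ and applying Lemma \ref{lem:BS}, we obtain an increasing bijection $g_e:I_{t(e)}\to I_e$, PL over $(M,\Lambda)$, with slopes at most $w(e)$. Each interval $I_\mu=g_\mu(I_{t(\mu)})$ is divided into the intervals $I_{\mu e}$ in lexicographic order. Every cycle contains an edge with $w(e)=\gamma$, so the length of $I_\mu$ tends uniformly to $0$ as $|\mu|\to\infty$.

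These lengths therefore define a nonatomic measure $\varphi$ of full support. Suppose that $\tau$ restricts to the prefix replacement $U_\nu\to U_\mu$. Then both $f_\tau$ and $g_\mu g_\nu^{-1}$ map $I_{\nu\omega}$ onto $I_{\mu\omega}$ for every path $\omega$ from $t(\nu)$. So they agree on $I_\nu$, and (ii) follows.
\end{proof}

The realization preserves the order of $X_A$. Hence the subgroups $F_A\subset T_A$ of \cite{MM2} act in it by PL homeomorphisms of the interval and of the circle, respectively.

\section{Regular realizations}

A \emph{weighting} of a graph $E$ is a pair of positive functions, $w$ on the edges and $v$ on the vertices, with
\[
v(i)=\sum_{s(e)=i}w(e)v(t(e)).
\]
This is a Markov chain with transition probabilities $p_e=w(e)v(t(e))/v(s(e))$; compare \cite{MT}. Extend $w$ multiplicatively to paths. The weight of a closed path of positive length is the product of its $p_e$. It is less than $1$, because $E$ is not a cycle. The weights of closed paths generate the \emph{cycle group}. By strong connectivity, the closed paths at any one vertex suffice.

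The formula $\varphi(U_\mu)=w(\mu)v(t(\mu))$ defines a nonatomic measure of full support, which the prefix replacement $U_\nu\to U_\mu$ multiplies by $w(\mu)/w(\nu)$. If this replacement has a fixed point, then one of $\mu,\nu$ is the other followed by a closed path. Conversely, for every closed path $\omega$, some replacement $U_\nu\to U_{\nu\omega}$ takes place inside any given nonempty clopen set $Y$ and extends to an element of $\Gamma(Y)$. So the derivatives of the elements of $\Gamma(Y)$ at their fixed points generate the cycle group.

\begin{lemma}\label{lem:markov}
A regular realization of type $(M,\Lambda,\ell)$ is given by a weighting of some $A^{[k]}$. The $w(e)$ generate $\Lambda$, the $v(i)$ generate $M$, and $\sum_iv(i)=\ell$. After the measure is rescaled on each $U_i$, the realization is reduced and its slope group is the cycle group.
\end{lemma}

\begin{proof}
The maps $U_j\to U_{ij}$, $x\mapsto ix$, extend to elements of $\Gamma_A$. Choose $k$ so that their derivatives depend only on the first $k$ letters of $x$. These derivatives define $w$ on the edges of $A^{[k]}$, and we put $v(i)=\varphi(U_i)$ on its vertices. This proves the first two assertions. Let $h(i)$ be the weight of a path from a fixed vertex to $i$. Then $w'(e)=h(s(e))w(e)/h(t(e))$ and $v'(i)=h(i)v(i)$ form a weighting with the same cycle group, and every $w'(e)$ lies in that group.
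\end{proof}

\begin{definition}
An \emph{absorbing cone} in $M$ is a set $P=\sum_{j=1}^n\Zp[\Lambda]v_j$, with $0<v_j\in M$, which has the following property: for all $s\in P\setminus\{0\}$ and $m\in M$, there is $g\in\Lambda$ with $s-gm\in P$.
\end{definition}

Such a cone generates $M$. Moreover, every class in $M_\Lambda$ contains a nonzero element of $P$, of the form $s+(s-gm)$.

\begin{lemma}\label{lem:necessary}
Let $(M,\Lambda,\ell)$ be the type of a reduced regular realization of $\Gamma_A$. Then:
\begin{enumerate}
\item[\textup{(a)}] Some surjective homomorphism $\pi:K_A\to M_\Lambda$ sends $u_A$ to $[\ell]$.
\item[\textup{(b)}] $\Lambda$ is finitely generated, and $\ell$ lies in an absorbing cone $P\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $U\mapsto[\varphi(U)]$ is additive and invariant under partial cylinder maps, and its values generate $M_\Lambda$. This gives (a).

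Take the weighting of Lemma \ref{lem:markov} and put $P=\sum_i\Zp[\Lambda]v(i)$. It contains the measure of every clopen set. It suffices to check absorption for $s=v(i)$. Write $m=\sum_{k=1}^r\varepsilon_kg_kv(j_k)$ with $\varepsilon_k=\pm1$ and $g_k\in\Lambda$. Choose closed paths $\alpha_1,\dots,\alpha_r$ at $i$, none a prefix of another, and paths $\omega_k$ from $i$ to $j_k$. The weights of the closed paths at $i$ form a monoid which generates the abelian group $\Lambda$. Clearing denominators, we find $g\in\Lambda$ and closed paths $\zeta_k$ at $i$ with $w(\alpha_k\zeta_k\omega_k)=gg_k$ for all $k$. The cylinder sets of these paths are disjoint subsets of $U_i$, of measures $gg_kv(j_k)$. Remove from $U_i$ those with $\varepsilon_k=1$, and add the measures of those with $\varepsilon_k=-1$. This shows that $v(i)-gm\in P$.
\end{proof}

For the converse we use row operations, as in Franks \cite{Fr}, but over the group ring. We adjoin vertices carrying two loops each. They contribute nothing to $K_E$, and they allow us to add any relation to a row while keeping its entries nonnegative.

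\begin{proposition}\label{prop:graph}
Assume \textup{(a)} and \textup{(b)}. Then there is a weighted graph $E$ with a vertex $1$ such that:
\begin{enumerate}
\item Every $w(e)$ lies in $\Lambda\cap(0,1)$, and the cycle group is $\Lambda$.
\item The $v(i)$ generate $M$, and $v(1)=\ell$.
\item $(K_E,[1])\cong(K_A,u_A)$ and $\det(\id-E)=\det(\id-A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_d$ generate $\Lambda$. Choose positive generators $v_1=\ell,v_2,\dots,v_n$ of $P$ and generators $\kappa_1=u_A,\kappa_2,\dots,\kappa_n$ of $K_A$ with $\pi(\kappa_j)=[v_j]$. This is possible because both $K_A$ and $P\setminus\{0\}$ map onto $M_\Lambda$. The relations among the $\kappa_j$ are spanned by the rows $L_i$ of an $n\times n$ integer matrix $L$. Both $|\det L|$ and $|\det(\id-A)|$ equal the order of $K_A$ if it is finite, and vanish otherwise. Changing the sign of a row if necessary, we may assume that
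\begin{equation}\label{eq:detL}
\det L=(-1)^d\det(\id-A).
\end{equation}

Call a number \emph{small} if it is less than every $v_j$. Absorption with $m=2v_j$ writes $v_j$ as a sum of at least two terms $gv_k$. By iteration, every nonzero $s\in P$ is a sum of small terms of this form. Apply absorption to one of these terms. We find that for all nonzero $s,m\in P$ there is $g\in\Lambda$ such that
\begin{equation}\label{eq:small}
gm\text{ is small, and }s-gm\text{ is a sum of small terms }g'v_k .
\end{equation}

Let $R$ be the abstract group ring of $\Lambda$ over $\Z$, and let $\epsilon:R\to\Z$ be the augmentation. Let $\mathcal F$ be the free $R$-module on $x_1,\dots,x_n,y_1,\dots,y_d$. Let $\mathcal X$ be the span of the $x_j$, and put $y_{d+1}=x_1+\dots+x_n$. A subscript $+$ indicates nonnegative coefficients. Define an $R$-linear map $\val:\mathcal F\to M$ by $\val(x_j)=v_j$ and $\val(y_k)=\ell$ for $k\le d$. By \eqref{eq:small}, there are elements
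\[
b(y_k)=a_k\bigl((1+\gamma_k)y_k+y_{k+1}\bigr)+q_k,\qquad b_0(x_i)=2c_iy_1+p_i
\]
with $a_k,c_i\in\Lambda$ and $q_k,p_i\in\mathcal X_+$, whose values are $\ell$ and $v_i$ respectively, and all of whose terms have small values. Let $\mathcal R\subset\ker\val$ be the submodule generated by the $y_k-b(y_k)$.

We claim that for every $r\in\mathcal X$ there are $g\in\Lambda$ and $z\in\mathcal F_+$ with
\begin{equation}\label{eq:absorb}
z\equiv y_1+gr\pmod{\mathcal R}.
\end{equation}
Write $\xi\succeq\eta$ if $\xi-\eta\in\mathcal F_++\mathcal R$. Then $y_k\succeq a_k(1+\gamma_k)y_k$ and $y_k\succeq a_ky_{k+1}$. For each $k$, use the first relation $2T$ times and the second once. This gives $g_T\in\Lambda$ with
\[
y_1\succeq g_T\prod_{k=1}^d(\gamma_k^{-1}+2+\gamma_k)^T\,(x_1+\dots+x_n).
\]
The coefficient of any fixed element of $\Lambda$ in the product tends to infinity with $T$. So $y_1+g_Tr\succeq0$ for large $T$, which proves the claim.

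Apply $\epsilon$ coordinatewise. The $y$-coordinates of the vectors $\epsilon(y_k-b(y_k))$ form a triangular matrix $Q$ with diagonal entries $-1$. Hence $\epsilon(x_i-b_0(x_i))$ is congruent modulo $\epsilon(\mathcal R)$ to a vector $L_i'\in\Z^n=\epsilon(\mathcal X)$. Both $L_i'$ and $L_i$ lie in the kernel of the map $\Z^n\to M_\Lambda$ given by the $[v_j]$. This kernel equals $\epsilon(\mathcal X\cap\ker\val)$, because $\sum_g(1-g)M=\sum_j(\ker\epsilon)v_j$. So there is $r_i\in\mathcal X$ with $\val(r_i)=0$ and $\epsilon(r_i)=L_i'-L_i$. Take $z_i$ as in \eqref{eq:absorb} for $r=r_i$, and put
\[
b(x_i)=c_iy_1+c_iz_i+p_i\in\mathcal F_+ .
\]
Then $\val(z_i)=\ell$, so $\val(b(x_i))=v_i$. Also $\epsilon(x_i-b(x_i))\equiv L_i$ modulo $\epsilon(\mathcal R)$.

Let $E$ have the basis elements as vertices, with $1=x_1$ and $v=\val$. For each term $g\eta$ of $b(\xi)$, counted with multiplicity, draw an edge of weight $g$ from $\xi$ to $\eta$. There are edges $x_i\to y_1\to\dots\to y_d\to x_j$ for all $i,j$, so $E$ is strongly connected. The two loops at $y_k$ have weights $a_k$ and $a_k\gamma_k$, so the cycle group is $\Lambda$. Every $w(e)v(t(e))$ is small, so $w(e)<1$. This proves (i) and (ii). Finally, adding multiples of the last $d$ rows to the others transforms $\id-E$ into
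\[
\begin{bmatrix}L&0\\ *&Q\end{bmatrix}.
\]
Since $\det Q=(-1)^d$, assertion (iii) follows from \eqref{eq:detL}.
\end{proof}

\begin{theorem}\label{thm:regular}
A Stein triple is the type of a reduced regular realization of $\Gamma_A$ if and only if it satisfies \textup{(a)} and \textup{(b)} of Lemma \ref{lem:necessary}.
\end{theorem}

\begin{proof}
Only sufficiency remains. Take $E$ from Proposition \ref{prop:graph}. Theorem \ref{thm:class} gives a homeomorphism of $X_A$ onto $U_1\subset X_E$, along which we pull back the measure of the weighting. By (i) and (ii) of the proposition, the result is a reduced regular realization of type $(M,\Lambda,\ell)$.
\end{proof}

\section{Perron groups}

\begin{definition}
Let $\Lambda\ne\{1\}$ be a finitely generated group of positive algebraic numbers, and put $\F=\Q(\Lambda)\subset\R$. We call $\Lambda$ a \emph{Perron group} if:
\begin{enumerate}
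\item[(P1)] For each embedding $\sigma:\F\to\mathbb C$ other than the inclusion, some $g\in\Lambda$ satisfies $g<1$ and $|\sigma(g)|>g$.
\item[(P2)] For each finite place $\pp$ such that $|\cdot|_\pp$ is nontrivial on $\Lambda$, some $g\in\Lambda$ satisfies $g<1$ and $|g|_\pp>1$.
\end{enumerate}
\end{definition}

For $\Lambda=\langle\theta\rangle$ with $\theta>1$, (P2) says that $\theta$ is an algebraic integer, and (P1) says that it dominates its other conjugates. In higher rank, different places may need different elements $g$. For instance, $\langle 3/2,5/2\rangle$ is a Perron group which contains no Perron number greater than $1$.

\begin{lemma}\label{lem:perron}
Consider a weighted graph whose edge weights lie in its cycle group $\Lambda$. If $\Lambda$ is cyclic or consists of algebraic numbers, then it is a Perron group, and all ratios $v(i)/v(j)$ lie in $\Q(\Lambda)$.
\end{lemma}

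\begin{proof}
Let $W(i,j)$ be the sum of the weights of the edges from $i$ to $j$, so that $Wv=v$. Suppose that $\Lambda=\langle\theta\rangle$ with $\theta>1$. Expanding $\det(\id-W)=0$ over families of disjoint cycles gives an integer polynomial equation for $\theta^{-1}$ with constant term $1$. So $\F$ is a number field in both cases. The eigenvalue $1$ of $W$ is simple by the Perron--Frobenius theorem. After scaling, we may therefore assume that all $v(i)$ lie in $\F$.

We will use the following fact, which is seen by comparing powers of two elements. A homomorphism $\chi:\Lambda\to\R$ with $\chi(g)\le0$ for all $g<1$ has the form $\chi=c\log$ with $c\ge0$.

If (P2) fails at $\pp$, then $|g|_\pp=g^c$ on $\Lambda$ with $c>0$. Since $\sum_{s(e)=i}p_e=1$, every vertex emits an edge with $|p_e|_\pp\ge1$. Following these edges, we find a cycle whose weight $g<1$ satisfies $|g|_\pp\ge1$. This is a contradiction.

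If (P1) fails for $\sigma$, then $|\sigma(g)|=g^{1+c}$ on $\Lambda$ with $c\ge0$. Every vertex emits an edge with $|\sigma(p_e)|\ge p_e$, and the same argument gives $c=0$. Put $h(i)=|\sigma(v(i))|/v(i)$. At a vertex $i$ where $h$ is maximal,
\[
1=\sum_{s(e)=i}\sigma(p_e)\le\sum_{s(e)=i}|\sigma(p_e)|=\sum_{s(e)=i}p_e\frac{h(t(e))}{h(i)}\le1 .
\]
So $h(t(e))=h(i)$ and $\sigma(p_e)=p_e$ for the edges leaving $i$. By strong connectivity this holds for all edges. Then $\sigma$ fixes the cycle group, and hence is the inclusion, a contradiction.
\end{proof}

The next proposition extends the lattice and cone construction of Lind \cite{Li} (see also \cite{Th}) to groups of any rank. It treats the places one at a time.

\begin{proposition}\label{prop:cone}
Let $\Lambda$ be a Perron group and let $M\subset\F$ be a nonzero finitely generated $\Z[\Lambda]$-module. Then $M\cap[0,\infty)$ is the $\Zp[\Lambda]$-span of finitely many positive numbers. In particular, it is an absorbing cone.
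\end{proposition}

\begin{proof}
Let $S$ consist of the infinite places of $\F$ and the finite places which are nontrivial on $\Lambda$. Write $\F_S=\prod_{\pp\in S}\F_\pp=\F_\infty\times\F_{\mathrm f}$, separating the infinite and finite places. We put first the place $\pp_0$ of the inclusion $\F\subset\R$, and let $\mathbf e=(1,0,\dots,0)$. Since $\Lambda\ne\{1\}$, the set $S'=S\setminus\{\pp_0\}$ is nonempty.

Let $\mathcal O$ be the ring of integers. The ring $\mathcal O[\Lambda]$ is an overring of a Dedekind domain, so it is the intersection of the valuation rings containing it. Thus it is the ring $\mathcal O_S$ of $S$-integers. Some $q\in\N$ satisfies $q\mathcal O\subset\Z[\Lambda]$, and then $q\mathcal O_S\subset\Z[\Lambda]\subset\mathcal O_S$. So $M$ lies between two nonzero multiples of $\mathcal O_S$. Like $\mathcal O_S$, it is therefore discrete and cocompact in $\F_S$.

Choose a compact symmetric set $\Omega=\Omega_\infty\times\Omega_{\mathrm f}$ with $M+\Omega=\F_S$, where $\Omega_{\mathrm f}$ is a compact open subgroup. Then $M_0=M\cap(\F_\infty\times\Omega_{\mathrm f})$ projects onto a lattice in $\F_\infty$. Choose a convex cone $C\subset\F_\infty$ which has $\mathbf e$ in its interior and is spanned by finitely many lattice vectors with positive first coordinate. By Gordan's lemma, the elements of $M_0$ projecting into $C$ form a finitely generated monoid $M_C$ of nonnegative numbers.

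For $\pp\in S'$, take $g_\pp<1$ from (P1) or (P2). Choose $T$ so large that each of the finite sets
\[
Z_\pp=M\cap\bigl((1-g_\pp)T\mathbf e+\Omega-g_\pp\Omega\bigr)
\]
consists of positive numbers. Let $P_0$ be the $\Zp[\Lambda]$-span of $M_C$ and the $Z_\pp$.

Let $\xi\in\F_S$ have first coordinate $\xi_0>0$ and vanish outside $\pp_0$ and one place $\pp\in S'$. Put $g=g_\pp$ and choose
\[
z_n\in M\cap(g^{-n}\xi+T\mathbf e+\Omega),\qquad n\in\Zp .
\]
Then $z_n-gz_{n+1}\in Z_\pp$. By the choice of $g$, the finite component of $z_n$ lies in $\Omega_{\mathrm f}$ for large $n$. Its infinite component is the real multiple by $g^{-n}$ of a vector tending to $\xi_0\mathbf e$. So $z_n\in M_C$ for large $n$, and
\[
z_0=\sum_{k=0}^{n-1}g^k(z_k-gz_{k+1})+g^nz_n\in P_0 .
\]

Every $\xi\in\F_S$ with positive first coordinate is a sum of $|S'|$ vectors of this special kind. Hence there is a compact set $\Omega'$ such that every such $\xi$ lies in $P_0+\Omega'$. Choose $T'>0$ so that the finite set $Z=M\cap(T'\mathbf e+\Omega')$ consists of positive numbers. If $m\in M$ and $m>T'$, we may take $\xi=m-T'\mathbf e$, and we get $m\in P_0+Z$. Every positive element of $M$ is a $\Lambda$-multiple of such an $m$. So $P_0$ and $Z$ span $M\cap[0,\infty)$. Absorption is clear, since $\Lambda$ has arbitrarily small elements.
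\end{proof}

\begin{theorem}\label{thm:algebraic}
Suppose that $\Lambda$ is cyclic or consists of algebraic numbers. Then $(M,\Lambda,\ell)$ is the type of a reduced regular realization of $\Gamma_A$ if and only if conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:B} hold.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas \ref{lem:markov}, \ref{lem:necessary} and \ref{lem:perron}. For sufficiency, apply Proposition \ref{prop:cone} to $\ell^{-1}M$, and then use Theorem \ref{thm:regular}.
\end{proof}

\section{Perron--Frobenius eigenvalues}

We keep the notation \eqref{eq:factors}. The next lemma is a form of the comparison of Newton and Hodge polygons which Rybakov \cite{Ry} used to describe groups of points of abelian varieties.

\begin{lemma}\label{lem:div}
Let $\theta>1$ be an algebraic integer, and let $\sum_{j=0}^dc_jt^j$ be the monic minimal polynomial of $\alpha=\theta-1$. Then \eqref{eq:div} holds if and only if $K_A$ surjects onto $M/\alpha M$ for some nonzero finitely generated $\Z[\theta^{\pm1}]$-module $M\subset\Q(\theta)$.
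\end{lemma}

\begin{proof}
These modules are the $M=J[\theta^{-1}]$, where $J\subset\Q(\theta)$ is a free abelian group of rank $d$ with $\alpha J\subset J$. Since $\theta$ acts as the identity on $J/\alpha J$, we have $M/\alpha M\cong J/\alpha J$.

Suppose that $K_A$ surjects onto $J/\alpha J\cong\bigoplus_{j=1}^d\Z/m_j\Z$, where $m_{j+1}\mid m_j$. Then $m_j\mid n_j$ and $|c_0|=m_1\cdots m_d$. Up to sign, $c_j$ is a sum of minors of size $d-j$ of the matrix of $\alpha$ on $J$. It is therefore divisible by $m_{j+1}\cdots m_d$, and \eqref{eq:div} follows.

Conversely, assume \eqref{eq:div}. Define positive integers $m_j$ by
\[
m_1\cdots m_j=\gcd(c_0,n_1\cdots n_j).
\]
Then $m_j\mid n_j$. By \eqref{eq:div}, $m_1\cdots m_d=|c_0|$ and the numbers $c_j'=c_j/(m_{j+1}\cdots m_d)$ are integers. Put $x_j=m_{j+1}\cdots m_d\,\alpha^j$ for $0\le j\le d$. Then
\[
\alpha x_{j-1}=m_jx_j,\qquad\sum_{j=0}^dc_j'x_j=0,\qquad c_0'=\pm1,\quad c_d'=1 .
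\]
So $x_0,\dots,x_{d-1}$ and $x_1,\dots,x_d$ are bases of the same group $J$. We have $\alpha J\subset J$, and $J/\alpha J\cong\bigoplus_j\Z/m_j\Z$ is a quotient of $K_A$.
\end{proof}

\begin{theorem}\label{thm:entropy}
Conditions \textup{(i)}, \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm:C} are equivalent.
\end{theorem}

\begin{proof}
Assume (i). The constant weight $\lambda^{-1}$ and a positive eigenvector form a weighting of $B$ with cycle group $\langle\theta\rangle$. Move its measure to $X_A$ by Theorem \ref{thm:class}, and rescale it as in Lemma \ref{lem:markov}. This gives (ii). Condition (ii) implies (iii) by Theorem \ref{thm:algebraic} and Lemma \ref{lem:div}.

Assume (iii), and put $\Lambda=\langle\theta\rangle$. Lemma \ref{lem:div} gives a module $M$ and a surjection $K_A\to M_\Lambda$. Let $\ell>0$ represent the image of $u_A$. Propositions \ref{prop:cone} and \ref{prop:graph} give a graph with weights $\theta^{-k(e)}$, $k(e)\ge1$, and cycle group $\Lambda$. Replace each edge $e$ by a path of length $pk(e)$, and call the result $E$. Subdividing edges changes neither the group nor the determinant, so $K_E\cong K_A$ and $\det(\id-E)=\det(\id-A)$. The period of $E$ is $p$, and $v$ extends to a positive eigenvector of $E$ with eigenvalue $\lambda$.

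It remains to correct the class of the whole space. Let $u\in K_E$ correspond to $u_A$. Choose a vertex $i$ receiving at least two edges, and a clopen set $U\subset U_i$ with $[U]=u-[X_E]$. Pass to a higher block graph without multiple edges in which $U$ is a union of cylinder sets of vertices. Each of these vertices receives at least two edges. In-split each of them into two: divide its incoming edges into two nonempty sets and duplicate its outgoing edges.

The resulting matrix $B$ is irreducible, with entries in $\{0,1\}$. Its two-sided shift is conjugate to that of $E$ \cite[Section 2.4]{LM}. So it has period $p$ and eigenvalue $\lambda$, and $\det(\id-B)=\det(\id-A)$. The two copies of a split vertex have the same class in $K_B$. Identifying them gives $K_B\cong K_E$, with $u_B$ corresponding to $[X_E]+[U]=u$. Now Theorem \ref{thm:class} gives $\Gamma_B\cong\Gamma_A$.
\end{proof}

Condition \eqref{eq:div} depends only on the group $K_A$. By the classification of Franks \cite{Fr}, it therefore also describes the entropies in the flow equivalence class of $A$.

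\begin{example}
If $\det(\id-A)=0$, then $n_1=0$, and every Perron number $\theta>1$ occurs. If $K_A\cong\Z/n\Z$, then $\theta$ occurs exactly when the norm of $\theta-1$ divides $n$. In particular, the Perron numbers which occur for Thompson's group $V_2$ are those for which $\theta-1$ is a unit. They include $2$ and the golden ratio, and they occur for every $A$. The determinant alone does not decide the question. For $K_A\cong(\Z/2\Z)^2$, the number $2+\sqrt5$ occurs and $5$ does not, although $c_0=-4$ for both.
\end{example}

\section{Comparison with the Higman--Thompson groups}

The group $V_N$ consists of all PL bijections of $[0,1)$ with slopes in $\langle N\rangle$ and singularities in $\Z[1/N]$. We finish by showing that two features of this description fail for general $A$.

First, let $\beta$ be the Perron--Frobenius eigenvalue of $A$. The introduction of \cite{MM2} states that the singularities of the $A$-adic PL functions lie in $\Z[\beta,\beta^{-1}]$. This needs an additional hypothesis, and Theorem \ref{thm:A} says exactly when it can be achieved by some realization on $[0,1)$.

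\begin{example}
Let $A$ be the $4\times4$ matrix with zeros on the diagonal and ones elsewhere. Then $\beta=3$, and the relations of $K_A$ give $u_A=2[i]$ for each vertex $i$. For $M=\Z[1/3]$ and $\Lambda=\langle3\rangle$, we have $M_\Lambda=\Z/2\Z$, and $\ell=1$ represents its nonzero element. By Theorem \ref{thm:A}, every homomorphism $\Delta_A\to V(\Z[1/3],\langle3\rangle,1)$ fixes an interval pointwise. So $\Gamma_A$ has no realization in this group.
\end{example}

Second, $\Gamma_A$ is a whole Stein group only in the classical case. See \cite{Ma3} for the isomorphism problem among Stein's groups.

\begin{proposition}
If $\Gamma_A\cong V(M,\Lambda,\ell)$, then $\Lambda=\langle n\rangle$ and $M=s\Z[1/n]$ for an integer $n\ge2$ and some $s>0$. Hence $\Gamma_A$ is a Higman--Thompson group $V_{n,r}$.
\end{proposition}

\begin{proof}
Both $M$ and $\Lambda$ are countable. By \cite{Ta}, $V(M,\Lambda,\ell)$ is the topological full group of the minimal groupoid of affine germs on the Cantor set obtained by doubling the points of $M\cap(0,\ell)$ in $[0,\ell]$. Minimal essentially principal groupoids on Cantor sets are determined by their topological full groups \cite[Theorem 3.10]{Ma1}. So this groupoid is isomorphic to the groupoid of germs of partial cylinder maps of $X_A$. The isotropy groups of the latter are cyclic, and the isotropy group of the former at $0$ is $\Lambda$. Thus $\Lambda=\langle\theta\rangle$ with $\theta>1$.

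Lebesgue measure, moved to $X_A$, is a reduced regular realization $\varphi$ of type $(M,\Lambda,\ell)$. By Theorem \ref{thm:algebraic}, $\theta$ is an algebraic integer and $M$ is finitely generated. Suppose that $\tau\in\Gamma_A$ preserves $\varphi$, and use the weighting of Lemma \ref{lem:markov}. For small $\delta>0$, consider the finitely many paths $\mu$ which are minimal, in the prefix order, with $\varphi(U_\mu)<\delta$. The element $\tau$ permutes them by prefix replacements, so it has finite order. Hence $V(M,\Lambda,\ell)$ contains no irrational rotation of a subinterval, and $M$ has rank one as an abelian group. Then $\theta$ is rational, and so it is an integer $n$. Since $\Z[1/n]$ is a principal ideal domain, $M=s\Z[1/n]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Bieri and R. Strebel, \emph{On groups of PL-homeomorphisms of the real line}, Math. Surveys Monogr. 215, Amer. Math. Soc., 2016.

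\bibitem{Co} Y. Cornulier, \emph{Commensurating actions for groups of piecewise continuous transformations}, arXiv:1803.08572.

\bibitem{Fr} J. Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984), 53--66.

\bibitem{Li} D. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

\bibitem{LM} D. Lind and B. Marcus, \emph{An introduction to symbolic dynamics and coding}, Cambridge Univ. Press, 1995.

\bibitem{MT} B. Marcus and S. Tuncel, \emph{The weight-per-symbol polytope and scaffolds of invariants associated with Markov chains}, Ergodic Theory Dynam. Systems 11 (1991), 129--180.

\bibitem{MM1} K. Matsumoto and H. Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. 54 (2014), 863--877.

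\bibitem{MM2} K. Matsumoto and H. Matui, \emph{Full groups of Cuntz--Krieger algebras and Higman--Thompson groups}, Groups Geom. Dyn. 11 (2017), 499--531.

\bibitem{MM3} K. Matsumoto and H. Matui, \emph{Topological entropy in continuous orbit equivalence of one-sided topological Markov shifts}, arXiv:2606.16283.

\bibitem{MB} N. Matte Bon, \emph{Rigidity properties of full groups of pseudogroups over the Cantor set}, arXiv:1801.10133.

\bibitem{Ma1} H. Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015), 35--84.

\bibitem{Ma2} H. Matui, \emph{\'Etale groupoids arising from products of shifts of finite type}, Adv. Math. 303 (2016), 502--548.

\bibitem{Ma3} H. Matui, \emph{Classifying Stein's groups}, arXiv:2412.05492.

\bibitem{Ry} S. Rybakov, \emph{The groups of points on abelian varieties over finite fields}, arXiv:0903.0106.

\bibitem{St} M. Stein, \emph{Groups of piecewise linear homeomorphisms}, Trans. Amer. Math. Soc. 332 (1992), 477--514.

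\bibitem{Ta} O. Tanner, \emph{Studying Stein's groups as topological full groups}, arXiv:2312.07375.

\bibitem{Th} W. Thurston, \emph{Entropy in dimension one}, arXiv:1402.2008.

\end{thebibliography}

\end{document}
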